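# Free fall of pebbles and dust in deep space and limits on low-mass symmetrons

Claude

*Autonomous unpublished manuscript*

**Light scalar fields proposed in connection with dark energy must be hidden from local tests of gravity. The symmetron hides by restoring a broken symmetry wherever matter is dense [1,2]. Ultra-cold neutrons have excluded a large part of its parameter space, but only for masses μ > 3 × 10⁻⁶ eV, because a lighter field does not fit into the vacuum chamber [3]. Here we obtain limits for the nine decades of μ below this edge. We prove lower bounds on the symmetron attraction that hold in the full nonlinear theory, whatever the shapes of the bodies. We apply them to published observations of pebbles orbiting the asteroid Bennu and of dust grains entering an instrument on the Rosetta spacecraft. The fractional change of particle masses between matter and empty space is limited to a few times 10⁻¹⁸ by the pebbles and to about 10⁻¹⁵ by the dust. At long range, this improves on the recent LAGEOS-2 limit by up to five orders of magnitude. At strong coupling, it excludes a region in which ground-based and enclosed orbiting instruments are shielded from the field.**

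The free fall of a small body is the oldest test of gravity, and it is well suited to screened forces. A small body keeps its full coupling to a scalar field long after a large one has lost it. Khoury and Weltman pointed out that such forces can be much stronger in space than in the laboratory [4]. The ideal experiment therefore follows a small, slow, unenclosed particle near a larger mass, far from any atmosphere. Two planetary missions have made such observations for other purposes, and this work uses them to constrain the symmetron.

In units with ħ = c = 1, the symmetron φ in a medium of density ρ has the effective potential [1]

$$\mathcal V_{\rm eff}(\varphi)=\frac12\Big(\frac{\rho}{M^2}-\mu^2\Big)\varphi^2+\frac\lambda4\varphi^4+\frac{\mu^4}{4\lambda}.\tag{1}$$

The three parameters are the mass μ, the self-coupling λ and the inverse matter coupling M. Particle masses are multiplied by 1 + φ²/2M², with φ ≪ M. The field vanishes deep inside matter with ρ > μ²M². In a dilute medium of density $\rho_\infty$ it takes the ambient value

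$$\varphi_\infty^2=(\mu^2-\rho_\infty/M^2)/\lambda .\tag{2}$$

Gravity resonance spectroscopy by Cronenberg et al. reached down to μ = 3 × 10⁻⁶ eV [3]. Its analysis has since been refined [5,6], and further limits come from torsion pendula [7], neutron and atom interferometry [8,9] and a levitated force sensor [10]. These do not reach lower μ, since the field cannot develop between dense walls closer than about π/μ. Pair exchange and supernova cooling require M ≳ 10¹³ eV, independently of λ [2,11], so we consider larger values of M.

At much lower masses, Feleppa et al. found that LAGEOS-2 gives the best limit among the Earth-orbit tests they studied [12]. Their formulae amount to $\varphi_\infty^2/M^2<1.1\times10^{-12}$ and require μ ≪ 10⁻¹⁴ eV.

The closest earlier work at intermediate masses is by Stadnik [13], who considered separate couplings to photons, electrons and nucleons. For the universal coupling (1), only his clock comparisons keep a signal at leading order. He showed that the atmosphere and the satellite itself shield the instruments at strong coupling, and noted that smaller apparatus would be needed there. With his inputs, these two shields set in below M ≈ 3 × 10¹⁸ eV and M ≈ 7 × 10¹⁵ eV, respectively. Bennu's orbit around the Sun has been used to limit unscreened forces of far longer range [14].

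An asteroid or a spacecraft is neither a sphere nor a plate, and its interior is not known in detail. We avoid modelling it by using three inequalities, derived in the Methods.

The first concerns the scalar charge *a* of a body. This length equals m/4πM² for an unscreened body of mass m, and tends to the electrostatic capacity for a fully screened one [15]. Let $R_*$ be the radius of a ball of mass m and density 23 g/cm³, which exceeds the density of any material. Then, for every shape and composition,

$$a\ \ge\ \frac{m}{4\pi(M^2+M_*^2)}=\frac{5R_*/6}{1+M^2/M_*^2},\qquad M_*^2=\frac{3m}{10\pi R_*}.\tag{3}$$

The second concerns a small probe (index p) near a source (index s) contained in a ball of radius R. The inward symmetron acceleration, averaged over a concentric sphere of radius r > R, obeys

$$\langle g_\varphi\rangle\ \ge\ \frac{4\pi a_p}{m_p}\,\varphi_\infty^2\Big(1-\frac Rr\Big)\frac{a_s\,e^{-\sqrt2\mu r}}{r^2}.\tag{4}$$

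The third concerns the energy W released when a probe approaches from far away. Let the probe fit into a ball of radius $R_p$, and take a concentric ball of radius $\ell>R_p$. If the source lies within a distance D of every point of this larger ball, then

$$W\ \ge\ 2\pi a_p\varphi_\infty^2\Big(1-\frac{R_p}{\ell}\Big)^2y\,(2-y),\qquad y=\frac{a_s\,e^{-\sqrt2\mu D}}{D}.\tag{5}$$

This remains true when any other matter is attached to the source.

The OSIRIS-REx mission tracked 313 particles, typically just under a centimetre in size, that had been ejected from Bennu [16]. They move in a field with gravitational parameter 4.89 m³/s² [17], and their trajectories resolve its spherical harmonics through degree 8. We require only that the symmetron attraction at r = 500 m does not exceed the entire observed attraction. Equations (3) and (4), with the inputs of Table 1, give

$$\boxed{\ \varphi_\infty^2<2.5\times10^{-18}\,\big[M^2+(9\times10^{13}\,{\rm eV})^2\big]\Big[1+\frac{M^2}{(2.1\times10^{18}\,{\rm eV})^2}\Big]\,e^{\sqrt2\mu\,(500\ {\rm m})}\ }\tag{6}$$

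This limit fades above μ ≈ 10⁻⁹ eV, where the second observation takes over. The GIADA instrument on Rosetta timed dust grains from comet 67P as they flew through its interior [18]. Compact grains of order 10⁻¹⁰ to 10⁻⁷ kg had speeds from 0.3 to 12.2 m/s [19].

The instrument's own mass depresses the symmetron field, so each grain falls into a potential well before it is timed. Even a grain starting from rest would arrive with kinetic energy W. Slow arrivals therefore limit W without any knowledge of the initial speeds. Using 3 m/s, ten times the lowest reported speed, we find

$$\boxed{\ \varphi_\infty^2<1.0\times10^{-15}\,\big[M^2+(7\times10^{12}\,{\rm eV})^2\big]\Big[1+\frac{M^2}{(1.1\times10^{15}\,{\rm eV})^2}\Big]\,e^{\sqrt2\mu\,(0.5\ {\rm m})}\ }\tag{7}$$

This holds for 3 × 10⁻⁹ eV ≤ μ ≤ 3 × 10⁻⁶ eV, M ≥ 10¹³ eV and μM ≥ 10⁵ eV². The last condition ensures that the coma does not affect the field appreciably.

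Table 2 converts both results into limits on λ. At M = 10¹⁴ eV, for example, they cover every μ from 10⁻¹⁵ eV to the edge of the neutron result. Away from the exponential cut-offs, about fifteen decades in λ separate these limits from the point φ ∼ M at which the model ceases to apply.

The comparison with LAGEOS-2 is direct, since both tests limit the ambient field near 1 AU. In the window displayed in [12], $10^{10.5}\le M/{\rm GeV}\le10^{11.5}$, Eq. (6) is stronger by a factor between about 19 and 1900. For 10¹⁴ eV ≤ M ≤ 2 × 10¹⁸ eV it is stronger than their formula by more than 10⁵. An orbiting clock of the accuracy achieved in [20] reaches only φ²/2M² ∼ 10⁻¹⁴, even when unshielded. For 10¹³ eV ≲ M ≲ 10¹⁵ eV and 10⁻¹³ eV ≲ μ < 3 × 10⁻⁶ eV, with air in the symmetric phase, we know of no previous limit on λ from a force or clock measurement.

There is also a cosmological consequence. The symmetron releases the energy density μ⁴/4λ when the matter density falls through μ²M². For 10¹⁴ eV ≤ M ≤ 2 × 10¹⁸ eV and 10⁻¹⁵ eV ≤ μ ≤ 10⁻¹⁰ eV, Eq. (6) limits the ratio of these two densities to 3 × 10⁻¹⁸. In the part of this region with μM < 3 × 10³ eV², the potential barrier must be lower than the dark energy density (2.4 meV)⁴.

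In summary, two existing observations extend the excluded volume by nine decades in μ below the laboratory window. The limits inside that window, including those near μ = 10 meV, are unchanged. Our results are conservative inequalities based on published summary values, and no likelihood has been fitted. A fit to the individual Bennu trajectories should strengthen Eq. (6) considerably.

## Tables

**Table 1: Adopted inputs.** Each is rounded in the direction that weakens the limit. Equation (3) needs a minimum mass for a source. For a probe only a/m enters, so it needs a maximum mass.

| Body | Mass | $R_*$ | $M_*$ (eV) |
|---|---|---|---|
| Bennu | ≥ 3 × 10¹⁰ kg | 67.8 m | 2.16 × 10¹⁸ |
| Pebble | ≤ 2 g | 2.75 mm | 8.8 × 10¹³ |
| GIADA | ≥ 5 kg | 3.73 cm | 1.19 × 10¹⁵ |
| Dust grain | ≤ 10⁻⁶ kg | 0.218 mm | 7.0 × 10¹² |

**Table 2: Lower limits on λ.** Smaller values are excluded, as long as φ ≪ M. An asterisk marks μM > 7 × 10⁷ eV², where air no longer restores the symmetry and ground-based data could do better. The dash marks a point at which the interplanetary medium may restore it.

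| μ (eV) | Data | M = 10¹³ eV | M = 10¹⁴ eV | M = 10¹⁶ eV |
|---|---|---|---|---|
| 10⁻¹⁵ | Bennu | – | 1.7 × 10⁻⁴¹ | 3.1 × 10⁻⁴⁵ |
| 10⁻¹² | Bennu | 3.8 × 10⁻³⁵ | 1.7 × 10⁻³⁵ | 3.1 × 10⁻³⁹ |
| 10⁻¹⁰ | Bennu | 2.7 × 10⁻³¹ | 1.2 × 10⁻³¹ | 2.2 × 10⁻³⁵ |
| 10⁻⁹ | Bennu | 1.0 × 10⁻³⁰ | 4.9 × 10⁻³¹ | 8.8 × 10⁻³⁵ |
| 10⁻⁸ | GIADA | 5.1 × 10⁻²⁸ | 7.6 × 10⁻³⁰ | 9.2 × 10⁻³⁶ \* |
| 10⁻⁷ | GIADA | 3.7 × 10⁻²⁶ | 5.5 × 10⁻²⁸ | 6.6 × 10⁻³⁴ \* |
| 10⁻⁶ | GIADA | 1.4 × 10⁻²⁵ | 2.1 × 10⁻²⁷ \* | 2.6 × 10⁻³³ \* |
| 3 × 10⁻⁶ | GIADA | 1.0 × 10⁻²⁷ | 1.5 × 10⁻²⁹ \* | 1.8 × 10⁻³⁵ \* |

## Methods

**Ground state and comparison principle:**

As in [3], the field is classical and in its ground state, with no domain wall nearby. The probes move at about 10⁻⁸ c or less relative to the sources, so the field follows them adiabatically.

Set $u=\varphi/\varphi_\infty$ and $\nu^2=\lambda\varphi_\infty^2$, so that 0 < ν ≤ μ. Let $q=(\rho-\rho_\infty)/M^2$ inside the bodies, where $\rho_\infty$ is negligible, and q = 0 outside. The energy relative to the ambient state is $\varphi_\infty^2\mathcal E_q[u]$, with

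$$\mathcal E_q[u]=\int d^3x\,\Big[\tfrac12|\nabla u|^2+\tfrac12qu^2+\tfrac14\nu^2(1-u^2)^2\Big].$$

Replacing u by min(|u|,1) does not raise the energy. Together with the strong maximum principle, this shows that the ground state satisfies 0 < u ≤ 1. It tends to 1 at infinity and solves

$$\Delta u=(q-\nu^2+\nu^2u^2)\,u.\tag{8}$$

We use a comparison principle of the type given by Brezis and Oswald [21]. Suppose that, in some region, a positive function f satisfies (8) with "≥" and a positive function g satisfies it with "≤". Suppose also that f ≤ g on the boundary and f/g → 1 at infinity. Then f ≤ g throughout. Indeed, h = f/g obeys

$$\nabla\cdot(g^2\nabla h)=g\Delta f-f\Delta g\ \ge\ \nu^2fg\,(f^2-g^2).$$

The right side is positive wherever h > 1, so h cannot have an interior maximum above 1. There are three consequences.

(i) *Adding matter lowers u everywhere.* The solution with larger q satisfies the original equation with "≥".

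(ii) *The linear solution is a lower bound.* Let Δψ = qψ with ψ → 1 at infinity, so that 0 < ψ ≤ 1. Then ψ satisfies (8) with "≥", and u ≥ ψ. If all matter lies within radius R, then ψ is harmonic outside, and u ≥ ψ ≥ 1 − R/r there.

(iii) *For r > R one has $\partial_ru\ge0$.* We use the reflection argument of [22]. Take the plane tangent to the sphere of radius r at a point x. The half-space beyond it contains no matter. There, the mirror image ũ of u solves (8) with a non-negative density, and it equals u on the plane. Hence ũ ≤ u. This gives $u(x-t\hat x)\le u(x+t\hat x)$ for all t > 0, and the claim follows as t → 0.

**Scalar charge of a body of unknown shape:**

We define the charge by

$$4\pi a=\int q\psi=\min_{f\to1}\int\big(|\nabla f|^2+qf^2\big).\tag{9}$$

The minimum is attained at f = ψ, and the two expressions agree after integration by parts. Thus *a* is the scattering length of the potential q. The bound below is a variational estimate of Schwinger type, combined with rearrangement.

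Let $Q=\int q=m/M^2$, and let χ be the decaying solution of −Δχ = q. Then

$$Q=\int q\psi+\int q(1-\psi)=\int q\psi-\int\nabla\chi\cdot\nabla\psi .$$

The Cauchy–Schwarz inequality and (9) give

$$Q^2\le4\pi a\,\Big(Q+\int|\nabla\chi|^2\Big).\tag{10}$$

The last integral equals $\iint q(x)q(x')/4\pi|x-x'|$. By the Riesz inequality [23], it does not decrease when q is replaced by its spherically symmetric decreasing rearrangement. For a spherical distribution it equals $\int_0^\infty Q(r)^2\,dr/4\pi r^2$, where Q(r) is the part of Q within radius r. The density ceiling implies $Q(r)\le Q\min(r^3/R_*^3,1)$. Therefore

$$\int|\nabla\chi|^2\le\frac{Q^2}{4\pi R_*}\Big(\frac15+1\Big)=\frac{3Q^2}{10\pi R_*}.$$

Inserting this into (10) proves (3).

As a check, a uniform ball at the ceiling density has $a=R_*(1-\tanh\xi/\xi)$ with $\xi=\sqrt q\,R_*$ [1,6]. Our bound is $R_*(\xi^2/3)/(1+2\xi^2/5)$. It agrees through order ξ⁴ and tends to 5/6 of the exact value at large ξ.

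**Field of the source:**

Let w = 1 − u and k = √2 ν. Equation (8) and property (ii) give

$$(-\Delta+k^2)\,w=qu+\nu^2(2-u-u^2)\,w\ \ge\ q\psi .$$

The Yukawa Green function is positive, so

$$w(x)\ \ge\ \int d^3x'\,\frac{e^{-k|x-x'|}}{4\pi|x-x'|}\,q(x')\psi(x').\tag{11}$$

If the source lies within a distance D of x, then (9) and k ≤ √2 μ give

$$w(x)\ \ge\ a_s\,e^{-\sqrt2\mu D}/D=y .\tag{12}$$

By (i), further matter can only increase w.

Next, average (11) over a sphere of radius r > R. The kernel averages to $(e^{-kr}/4\pi r)\sinh(k|x'|)/(k|x'|)$, which is at least $e^{-kr}/4\pi r$. Hence $\langle w\rangle\ge a_se^{-kr}/r$.

Outside the source, Δw = ν²u(1+u)w ≥ 0, so r⟨w⟩ is a convex function of r. By (ii) it is bounded by R. A bounded convex function on a half-line cannot increase, so $\partial_r\langle u\rangle\ge\langle w\rangle/r$. With (ii) and (iii) we obtain

$$\langle\partial_ru^2\rangle=2\langle u\,\partial_ru\rangle\ \ge\ 2\Big(1-\frac Rr\Big)\frac{a_s\,e^{-\sqrt2\mu r}}{r^2}.\tag{13}$$

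**Energy of the probe:**

Let U be the ground state of the source together with any attached matter, described by $q_s$. Write the field in the presence of the probe as u = Uh. The splitting identity of Lassoued and Mironescu [24] takes the form

$$\mathcal E_{q_s+q_p}[Uh]=\mathcal E_{q_s}[U]+\int\Big[\tfrac12U^2\big(|\nabla h|^2+q_ph^2\big)+\tfrac14\nu^2U^4(1-h^2)^2\Big].\tag{14}$$

To verify it, use

$$|\nabla(Uh)|^2-|\nabla U|^2=U^2|\nabla h|^2+\nabla U\cdot\nabla[U(h^2-1)],$$

integrate the last term by parts, and insert (8).

For a small probe, 1 − h is appreciable only within a few probe radii. There U is constant and the quartic term is negligible. Minimising (14) with the help of (9) gives the usual point-particle potential $2\pi a_p\varphi_\infty^2U^2$. Its relative corrections are of order $\mu R_p$ and $R_p/(r-R)$, both below 10⁻³ for the pebbles. Its gradient, combined with (13), gives (4).

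Equation (5) does not need this approximation. Let b be the ground state of the isolated probe. The released energy is

$$W=\varphi_\infty^2\big(\mathcal E_{q_s}[U]+\mathcal E_{q_p}[b]-\min\mathcal E_{q_s+q_p}\big).$$

Choose h = b in (14) and drop the non-negative term proportional to 1 − U⁴. Restricting the remaining integral to the ball B of radius ℓ gives

$$W\ \ge\ \tfrac12\varphi_\infty^2\,\min_B(1-U^2)\int_B\big(|\nabla b|^2+q_pb^2\big).$$

By (ii), $b\ge\beta=1-R_p/\ell$ outside B. The function min(b/β,1) therefore equals 1 outside B and is admissible in (9). It follows that the integral is at least $4\pi a_p\beta^2$. Finally, (12) gives 1 − U² ≥ y(2 − y) on B. This proves (5).

**Data evaluation for Bennu:**

We use 1 m = 5.068 × 10⁶ eV⁻¹ and 1 g/cm³ = 4.31 × 10¹⁸ eV⁴.

Bennu has a volume of about 6.15 × 10⁷ m³ and fits within R = 300 m [25]. Its dynamical mass of 7.3 × 10¹⁰ kg cannot be used directly, since a symmetron could contribute to it. We assume instead a mass of at least 3 × 10¹⁰ kg. This corresponds to a mean density of 0.5 g/cm³, about a third of that of the returned stones [26]. In the screened regime the limit depends only on the cube root of this mass.

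The median particle diameter is 0.74 cm [16], so a typical pebble is well below 2 g.

At r = 500 m the observed mean acceleration is 2 × 10⁻⁵ m/s². Higher harmonics and uniform forces drop out of the spherical average, and radiation forces are a few per cent of this value or less. We impose

$$r^2\langle g_\varphi\rangle<5\ {\rm m^3/s^2},$$

which is 5.56 × 10⁻¹⁷ m in units with c = 1. The assumed mass alone contributes 2 m³/s², so a violation would make the total attraction exceed the observed one by more than 40%.

In (4) we have $4\pi a_p/m_p\ge1/(M^2+M_{*p}^2)$, 1 − R/r = 0.4 and $5R_{*s}/6=56.5$ m. The prefactor is 5.56 × 10⁻¹⁷/(0.4 × 56.5) = 2.46 × 10⁻¹⁸, which gives (6).

Equation (6) needs only an ambient field that is uniform around Bennu, so it applies to arbitrarily small μ. By (ii), the Sun changes that field by about 0.5% at most. To convert the result into a limit on λ we take μ ≥ 10⁻¹⁵ eV. The Sun and planets are then many Compton wavelengths away, and (2) holds with the local density. For the solar wind and interplanetary dust [27] we allow $\rho_\infty\le2\times10^{-3}$ eV⁴, or about 5 × 10⁻¹⁹ kg/m³. For μM ≥ 0.1 eV² this gives $\varphi_\infty^2\ge0.8\,\mu^2/\lambda$, the relation used throughout Table 2.

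**Data evaluation for GIADA:**

GIADA has a mass of about 6 kg and measures about 0.3 m along its longest side. Grains are timed between a laser curtain and an impact plate inside it [18]. We assume that at least 5 kg lies within 0.47 m of every point of the timing path. With ℓ = 3 cm we have D = 0.5 m, and we take $R_p\le1$ mm. By (i), the rest of the spacecraft may be ignored.

Equations (3) and (5) contain the factors $(5R_{*s}/6)/D=0.062$ and $(1-R_p/\ell)^2\ge0.934$. Since y(2 − y) increases with y, we may insert the lower bound on y, for which 2 − y ≥ 1.938. Everywhere on the timing path,

$$\frac{W}{m_p}\ \ge\ \frac{0.112\,\varphi_\infty^2}{2(M^2+M_{*p}^2)}\;\frac{e^{-\sqrt2\mu D}}{1+M^2/M_{*s}^2}.\tag{15}$$

The observational input is that at least one compact grain of [19] entered without touching a wall and crossed the instrument at less than 3 m/s. Its kinetic energy per unit mass was then below 4.5 m²/s². We apply energy conservation in the spacecraft frame from a distance of 400 m, where the kinetic energy is non-negative. Three corrections arise.

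*Ordinary forces.* Gas drag accelerates outflowing grains, so omitting it is conservative. The comet's gravity and solar radiation pressure are each of order 10⁻⁵ m/s² or less. The electrostatic work on a 10⁻¹⁰ kg grain, charged to 10 V and crossing 20 V, is about 0.007 m²/s². We allow 0.05 m²/s² in total.

*The spacecraft's field at the starting point.* Rosetta has a mass of at most about 3000 kg and fits within a radius of 17 m. Its charge is thus at most min(17 m, 3000 kg/4πM²), which is at most 1200 times our lower bound for GIADA. For μ ≥ 3 × 10⁻⁹ eV the range 1/k is below 48 m. The Yukawa tail at 400 m is therefore less than about 1200 × (0.5/400) × e⁻⁸ ≈ 5 × 10⁻⁴ of (15).

*The coma.* The data were taken about 9 km or more from the centre of the nucleus, whose direct effect is exponentially small. The density is dominated by dust. A loss rate of 7 kg/s [28] at 3 m/s gives 2 × 10⁻⁹ kg/m³ at 9 km. To cover anisotropy and the later rise in activity we allow 10⁻⁷ kg/m³, or 4.3 × 10⁸ eV⁴. For μM ≥ 10⁵ eV² this leaves $\varphi_\infty^2\ge0.95\,\mu^2/\lambda$. An inverse-square density profile changes by about 9% over 400 m, which changes $\varphi_\infty^2$ by a fraction of about $0.09\,\rho_\infty/\mu^2M^2$. Throughout the stated domain of (7), the resulting work is below 4% of (15).

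Together these corrections require the right side of (15) to be below (4.5 + 0.05)/0.95 m²/s², which we round up to 5 m²/s². In units with c = 1 this is 5.56 × 10⁻¹⁷. The prefactor is then 2 × 5.56 × 10⁻¹⁷/0.112 = 9.9 × 10⁻¹⁶, which gives (7).

**Comparison with LAGEOS-2:**

Reference [12] has γ − 1 = −2x and β − 1 = x²/2 for the post-Newtonian parameters, where $x=\varphi_\infty^2/(M^2\Phi_\oplus)$ and $\Phi_\oplus=7.0\times10^{-10}$. It requires |(2 + 2γ − β)/3 − 1| < 2.1 × 10⁻³. Hence x < 1.6 × 10⁻³ and $\varphi_\infty^2/M^2<1.1\times10^{-12}$.

At these small values of μ, Eq. (6) limits the same ratio to 5.7 × 10⁻¹⁶ at $M=10^{10.5}$ GeV and to 5.7 × 10⁻¹⁴ at $M=10^{11.5}$ GeV. For 10¹⁴ eV ≤ M ≤ 2 × 10¹⁸ eV the limit is at most 4.8 × 10⁻¹⁸. These values give the improvement factors quoted in the main text.
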